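# Ground-state Bethe roots at a quantum phase transition: a universal law and its expansion to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The continuum density of Bethe roots can locate a quantum phase transition, but it does not resolve the roots which take part in it. We determine these roots for a class of Richardson–Gaudin equations in which $M$ real roots are confined by a wall and a convex analytic field. In the critical region the roots nearest the wall, magnified by $M^{2/3}$, converge to the zeros of the ground state of a radial quartic oscillator. Up to rescaling, the limit depends on the model only through the charge of the wall. Each of these roots, and every analytic sum over the roots, has a complete asymptotic expansion in powers of $M^{-1/3}$. We also prove that the continuum density miscounts the roots by at most a bounded number, uniformly across the transition. The results are applied to an atomic-molecular Bose–Einstein condensate model, its multi-level extension, and the attractive two-site Bose–Hubbard model.

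## 1. Introduction

Links and Marquette [1] used ground-state Bethe roots to locate quantum phase transitions in two bosonic systems: a model for the conversion of atoms into molecules, and the attractive two-site Bose–Hubbard model. Following numerical observations of Rubeni et al. [2], they approximated the Bethe Ansatz equations by a singular integral equation and solved it for a root density. In both models the transition occurs when an end of the support reaches a pole of the equations. The leading term of the ground-state energy followed from the density. Links and Shen [3] extended the calculation to a homonuclear model with scattering terms, for which they also proved that the ground-state roots are real. Approximate energies were obtained from a different Bethe Ansatz in [4]. Weak limits of the roots of such equations are well understood in the theory of Heine–Stieltjes polynomials [5, 6].

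The critical region at finite size has been studied by other means. Exponents for the Lipkin–Meshkov–Glick model, which includes the Bose–Hubbard dimer, were found by Dusuel and Vidal [7]. Formal large-size approximations reduce models with one collective coordinate to a quartic oscillator [8–10], and some of these models map exactly to a Schrödinger equation [3, 11]. For the two models of [1], the exponents and the leading scaling function of the energy are therefore expected, and we do not claim them as new. To our knowledge, however, the critical roots have not been determined, and there is no proof covering a general class of Bethe Ansatz equations or all orders of the expansion. Our aim is to supply both.

We consider the equations

$$
\sum_{k\ne j}^{M}\frac{2}{x_j-x_k}+w(x_j)=MV'(x_j),\qquad w(x)=\frac{\gamma}{x}+\frac{\gamma'}{x-L},\qquad 0<x_1<\dots<x_M<L. \tag{1}
$$

The pole at the origin is the *wall*, and its charge $\gamma>0$ is fixed. The field $V=V_\tau$ depends on a coupling $\tau$ in a compact interval. It is real analytic in $(x,\tau)$, and convex in $x$ on an open interval containing the closure of $(0,L)$. We allow two cases:

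- **(i)** $L=\infty$, terms containing $L$ or $\gamma'$ are omitted, and $V'(x)>0$ for large $x$;
- **(ii)** $L<\infty$, $\gamma'>0$ is fixed, and $V'\le0$ on $(0,L)$.

For an interval $[\mathfrak a,\mathfrak b]$ write

$$
\langle f\rangle=\frac1\pi\int_{\mathfrak a}^{\mathfrak b}\frac{f(y)\,dy}{\sqrt{(\mathfrak b-y)(y-\mathfrak a)}},\qquad P(x)=\frac12\left\langle\frac{V'(x)-V'(y)}{x-y}\right\rangle .
$$

The first result justifies the continuum approximation, with an error of the smallest possible order.

**Theorem 1.** *Equations (1) have exactly one solution. There is a probability density on an interval $[\mathfrak a,\mathfrak b]$,*

$$
\rho_\tau(x)=\frac1\pi\sqrt{(\mathfrak b-x)(x-\mathfrak a)}\,K(x),\qquad K(x)=P(x)+\frac px+\frac q{L-x}, \tag{2}
$$

*with $p\ge0$, $\mathfrak a p=0$, and in case (ii) $\mathfrak b=L$, $q>0$, such that*

$$
\Big|\#\{j:x_j\le x\}-M\int_0^x\rho_\tau\Big|\le C \tag{3}
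$$

*for all $x$, $M$ and $\tau$.*

When $\mathfrak a>0$ the density vanishes at its lower end, and when $p>0$ it diverges there. An interior coupling $\tau_c$ is called *critical* if $\mathfrak a=p=0$. Then $\rho_{\tau_c}(x)\sim\kappa\sqrt x/\pi$ as $x\to0$, where $\kappa=K(0)\sqrt{\mathfrak b}>0$.

To describe the critical region, introduce

$$
\mathsf h_s=-y\frac{d^2}{dy^2}-\gamma\frac{d}{dy}+y^2+sy \tag{4}
$$

on $L^2((0,\infty),y^{\gamma-1}dy)$, with regularity imposed at $y=0$. With $y=\varrho^2$, this is the radial part of $-\frac14\nabla^2+\varrho^4+s\varrho^2$ in dimension $2\gamma$. Let $e_\gamma(s)$ be its lowest eigenvalue and $\Phi$ the positive eigenfunction. The function $\Phi$ is entire in $y$. Its zeros turn out to be simple and negative (for $\gamma=1/2$ see [12]), and we denote them by $-\zeta_1(s)>-\zeta_2(s)>\cdots$.

Our main result is the following.

**Theorem 2.** *Let $\tau_c$ be critical and $\tau=\tau_c+tM^{-2/3}$. With all model quantities evaluated at $\tau_c$, put*

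$$
s=-\frac{t}{\kappa^{1/3}\sqrt{\mathfrak b}}\,\big\langle(\mathfrak b-y)\,\partial_\tau V'(y)\big\rangle,\qquad \beta=\frac{\sqrt{\mathfrak b}}{2\kappa^{1/3}}. \tag{5}
$$

*For each fixed $j$,*

$$
x_j\sim(\kappa M)^{-2/3}\Big(\zeta_j(s)+\sum_{n\ge1}\zeta_{j,n}(t)M^{-n/3}\Big). \tag{6}
$$

*For each $f$ analytic near the closure of $(0,L)$,*

$$
\frac1M\sum_{j=1}^Mf(x_j)\sim\int f\rho_{\tau_c}+\frac{f_2t}{M^{2/3}}+\frac{f_3}{M}+\frac1{M^{4/3}}\left(f_4t^2-\beta e_\gamma(s)\Big\langle\frac{f(y)-f(0)}y\Big\rangle\right)+\sum_{n\ge5}\frac{f_n(t)}{M^{n/3}}. \tag{7}
$$

*Here $f_2,f_3,f_4$ are constants, and the other coefficients are smooth in $t$. Both series are asymptotic to all orders as $M\to\infty$, uniformly for bounded $t$.*

The roots form a logarithmic gas at zero temperature. For unitary random matrices, the corresponding meeting of a soft edge and a hard edge is governed by Painlevé II [13]. Our proof uses Stieltjes' differential equation for the root polynomial [14], linearised on a contour in the manner of the loop equations of random matrix theory [15]. At the transition the linearisation leaves one number undetermined. We show that this number is an eigenvalue of a local problem at the wall.

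Section 2 contains the proofs. Sections 3 and 4 treat the models.

## 2. Bethe roots in a convex field

Constants $C$ are independent of $M$ and $\tau$. The notation $f\asymp g$ means $C^{-1}g\le f\le Cg$. Since (3) is trivial for bounded $M$, we take $M$ large.

### 2.1 Continuum limit

Equations (1) are the stationarity conditions for

$$
M\sum_jV(x_j)-2\sum_{j<k}\log(x_k-x_j)-\gamma\sum_j\log x_j-\gamma'\sum_j\log(L-x_j).
$$

This function is strictly convex on the ordered region, and tends to $+\infty$ at its boundary and at infinity. Hence there is exactly one solution.

The roots lie in a fixed interval $[0,B]$. In case (ii) take $B=L$. In case (i) choose $B_0,\delta_0>0$ with $V'\ge\delta_0$ on $[B_0,\infty)$. The Hermite zeros satisfy $\sum_{k\ne j}(\eta_j-\eta_k)^{-1}=\eta_j$ and $|\eta_j|\le2\sqrt M$ [14]. Rescaling them gives $y_1<\dots<y_M$ with $|y_j|\le C$ and $\sum_{k\ne j}2/(y_j-y_k)\le M\delta_0/2$. If $i$ maximises $x_i-y_i$, then $1/(x_i-x_k)\le1/(y_i-y_k)$ for all $k\ne i$. Equation (1) then forces $x_i<B_0$, so $x_M\le B_0+2C$.

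Define

$$
D=1-\frac zL,\quad A=zD,\quad \phi=e^{-MV/2}\prod_j(z-x_j),\quad G=\frac1M\sum_j\frac1{z-x_j},\quad u=\frac{\phi'}{M\phi}=G-\frac{V'}2 .
$$

By (1), $\phi''+w\phi'$ vanishes at each zero of $\phi$. Therefore

$$
A(\phi''+w\phi')=M^2T\phi,\qquad T=A\Big(u^2+\frac{u'+wu}{M}\Big), \tag{8}
$$

where $T$ is analytic in a fixed complex neighbourhood of $[0,B]$. Note that $T(0)=\gamma u(0)/M$, and that convexity gives $u'<0$ to the left of $x_1$.

Take a sequence with $M\to\infty$ and $\tau\to\tau_*$, along which the normalised counting measure converges weakly. Off $[0,B]$ we have $u\to g$ and $T\to Ag^2$, where $g+V'/2$ is the Cauchy transform of the limit. By Cauchy's formula, $Ag^2$ extends to a function $T_*$ analytic near $[0,B]$. The limit measure therefore has no singular part, its density is $\pi^{-1}\sqrt{\max(-T_*/A,0)}$, and the two boundary values of $g$ on the support are opposite.

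On the real axis off the support, $g$ is strictly decreasing. It vanishes at every end of the support lying inside $(0,L)$. Thus there is no gap, and the support is an interval $[\mathfrak a,\mathfrak b]$, with $g>0$ on $(0,\mathfrak a)$ and $g<0$ on $(\mathfrak b,L)$. These are Frostman's conditions, which characterise the unique minimiser of $\int V\,d\mu-\iint\log|x-y|\,d\mu\,d\mu$ among probability measures [16, Chapter I].

The limit consequently depends only on $\tau_*$. It follows that the convergence is uniform in $\tau$ and that the limit is weakly continuous in $\tau$. We denote the limiting objects by $\rho_\tau,G_\tau,g_\tau,T_\tau$.

Let $\sigma=\sqrt{(z-\mathfrak a)(z-\mathfrak b)}$, with $\sigma\sim z$ at infinity. The function $K=-g_\tau/\sigma$ has no jump across the support. Its only possible singularities are simple poles, at $\mathfrak a$ if $\mathfrak a=0$ and at $\mathfrak b$ if $\mathfrak b=L$. Since $\langle(z-y)^{-1}\rangle=1/\sigma$,

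$$
K-P=\tfrac12\big\langle V'(y)/(z-y)\big\rangle-G_\tau/\sigma .
$$

The right side is analytic off the support and vanishes at infinity. This proves (2), with $p,q\ge0$ by positivity of the density. In case (ii), $q=0$ would give $g_\tau(\mathfrak b)=0$, which contradicts $V'\le0$.

Conversely, a density of the form (2), with the stated restrictions, satisfies Frostman's conditions if

$$
V'/2-\sigma K=1/z+O(z^{-2}),\qquad z\to\infty. \tag{9}
$$

This condition determines the parameters in applications.

By convexity and analyticity, $P$ is either positive or identically zero. Hence $F=AK$ is analytic near $[0,B]$ and positive on $(0,B]$. Also $F(0)=p$, and $F'(0)>0$ when $p=0$. We have

$$
Ag_\tau=-F\sigma,\qquad T_\tau=F^2\sigma^2/A. \tag{10}
$$

The function $T_\tau/A$ is continuous in $\tau$, negative on $(\mathfrak a,\mathfrak b)$ and positive on the rest of $(0,B)$ away from the ends of the support. So $\mathfrak a$, $\mathfrak b$ and $F$ are continuous in $\tau$, and $F\asymp x+p$ on $[0,B]$.

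### 2.2 Error of the continuum limit

Put $\Delta=T-T_\tau$ and $\xi=M^{-2/3}+\mathfrak a+p$.

**Lemma.** *Uniformly in $\tau$,*

$$
|\Delta|\le C/M\ \text{ near }[0,B],\qquad |\Delta(0)|\le C\sqrt\xi/M. \tag{11}
$$

*Proof.* By compactness we may restrict $\tau$ to a small neighbourhood of some $\tau_*$. Choose a contour $\Gamma$ around $[0,B]$ and a slightly larger one $\Gamma'$, such that $F$ at $\tau_*$ has no zero on or inside $\Gamma'$, except possibly the origin. Let $\|\cdot\|$ denote the maximum on $\Gamma$. Define

$$
\Pi f(z)=\frac1{2\pi i}\oint\frac{f(y)\,dy}{z-y},
$$

where the contour surrounds $[0,B]$ but not $z$. This operator annihilates functions analytic inside the contour, and fixes functions analytic outside which vanish at infinity. Moving the contour to $\Gamma'$ shows that $\|\Pi f\|\le C\max_{\Gamma\cup\Gamma'}|f|$.

Set $\delta=u-g_\tau=G-G_\tau$. Equations (8) and (10) give

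$$
\Delta=-2F\sigma\delta+A\delta^2+A(u'+wu)/M. \tag{12}
$$

Divide by $2F$ and apply $\Pi$, which fixes $\sigma\delta=O(1/z)$. By the maximum principle, $|\delta|\le\|\delta\|$ on $\Gamma'$. We also know that $\|\delta\|\to0$, so the quadratic term can be absorbed. If $p>0$ at $\tau_*$, then $\Pi(\Delta/F)=0$ and $\xi\asymp1$, and (11) follows.

Otherwise $F$ has one simple zero $-\nu$ inside $\Gamma'$, with $\nu\asymp p$. Its residue contributes to $\Pi(\Delta/F)$, and we obtain

$$
\|\delta\|+\|\Delta\|\le C(M^{-1}+\eta),\qquad \eta=|\Delta(-\nu)|. \tag{13}
$$

It remains to show that $\eta\le C\sqrt\xi/M$. Fix a small $r$, so that the disc $|z|\le2r$ lies inside $\Gamma$, and shrink the neighbourhood so that $\nu<r/2$. By (10), $g_\tau(-r)>0$, and hence $u(-r)>0$.

*First suppose $\Delta(-\nu)<0$.* Let $z_0$ be a zero of $u$ in $(-r,0]$, or $z_0=0$ if there is none. In either case (8) gives $T(z_0)\ge0$. By (10), $T_\tau(z_0)\le-C^{-1}(z_0+\nu)^2$. Therefore

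$$
\Delta(-\nu)\ge C^{-1}(z_0+\nu)^2-C|z_0+\nu|\,\|\Delta\|\ge-C\|\Delta\|^2 .
$$

Since $\eta\to0$, (13) now gives $\eta\le CM^{-2}$.

*Now suppose $\Delta(-\nu)\ge0$.* Put $d=\nu$ if $\nu\ge M^{-2/3}$, and $d=\min(r,\mathfrak a+M^{-2/3})$ otherwise. Then $d\asymp\xi$ and $d\ge\max(\nu,M^{-2/3})$. By (10) and (13), $|T|\le C(d^2+\eta)$ for $|z|\le d$. On the left half of the circle $|z|=d$,

$$
|u'(z)|\le\frac1M\sum_j\frac1{d^2+x_j^2}+C=\frac{|\operatorname{Im}G(id)|}{d}+C\le\frac{|u(id)|}d+C .
$$

Inserting this in (8) at $z=id$ gives $|u(id)|\le Cm$, where $m=\sqrt d+\sqrt{\eta/d}$. Integrating along the circle gives $|u(-d)|+d|u'(-d)|\le Cm$.

If $\nu\ge M^{-2/3}$, then $T_\tau(-\nu)=0$ and $A(-\nu)<0$, so (8) gives $\eta=T(-\nu)\le Cm/M$. If $\nu<M^{-2/3}$, then

$$
T(0)=\gamma u(0)/M\le\gamma u(-d)/M\le Cm/M,\qquad |T_\tau(0)|\le C\nu^2\le Cm/M .
$$

Together with $|\Delta(-\nu)-\Delta(0)|\le C\nu(M^{-1}+\eta)$, this again gives $\eta\le Cm/M$. Solving this inequality,

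$$
\eta\le C\Big(\frac{\sqrt d}{M}+\frac1{M^2d}\Big)\le \frac{C\sqrt d}{M}.\qquad\square
$$

We can now prove (3). On $(\mathfrak a,\mathfrak b)$ take $n=M\int_{\mathfrak a}^x\rho_\tau$ as the independent variable, and put $\Psi=\sqrt{\rho_\tau}\,x^{\gamma/2}D^{\gamma'/2}\phi$. Since $T_\tau/A=-\pi^2\rho_\tau^2$, equation (8) becomes $\Psi_{nn}=(R-\pi^2)\Psi$, where

$$
R=\frac1{M^2\rho_\tau^2}\left(\frac{M^2\Delta}{A}+\frac{w^2}4+\frac{w'}2+\frac{\rho_\tau''}{2\rho_\tau}-\frac{3\rho_\tau'^2}{4\rho_\tau^2}\right).
$$

The angle defined by $\tan\vartheta=\pi\Psi/\Psi_n$ satisfies $\vartheta_n=\pi-\pi^{-1}R\sin^2\vartheta$. So the number of roots in any subinterval of $1\le n\le M-1$ differs from its length by at most $1+\pi^{-2}\int_1^{M-1}|R|\,dn$. By the Lemma,

$$
|R|\,dn\le C\,\frac{\sqrt\xi+x}{xD\rho_\tau}\,dx+\frac{C\,dn}{M^2\rho_\tau^2}\Big(\frac1{(x-\mathfrak a)^2}+\frac1{(\mathfrak b-x)^2}\Big).
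$$

On the left half of the support, $\rho_\tau\asymp(x+p)\sqrt{x-\mathfrak a}/x$ and $n\asymp M\rho_\tau(x-\mathfrak a)$. The second term thus contributes at most $C\int_1^\infty n^{-2}dn$. The first contributes at most

$$
C+C\sqrt\xi\int\frac{dx}{(x+p)\sqrt{x-\mathfrak a}} .
$$

The last integral is at most $\pi/\sqrt{\mathfrak a+p}$, which suffices when $\mathfrak a+p\ge M^{-2/3}$. Otherwise $n\ge1$ forces $x-\mathfrak a\ge C^{-1}M^{-2/3}$, and the integral is at most $CM^{1/3}$.

On the right half, $D\rho_\tau\asymp\sqrt{\mathfrak b-x}$ and $M-n\asymp M\rho_\tau(\mathfrak b-x)$, so both contributions are again bounded.

The range $1\le n\le M-1$ therefore contains all but a bounded number of the $M$ roots, and (3) follows. This completes the proof of Theorem 1.

### 2.3 The critical region

Put $\varepsilon=M^{-1/3}$ and $\tau=\tau_c+t\varepsilon^2$. In this subsection $\mathfrak b$ and $\sigma$ refer to $\tau_c$, as do quantities with a subscript $c$. Write $F_c=zh(z)$. Then $h$ has no zeros near $[0,B]$, and

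$$
h(0)=\kappa/\sqrt{\mathfrak b},\qquad T_c=-\kappa^2z^2+O(z^3).
$$

Now let $\delta=u-g_c$ and $U=V_\tau'-V'_{\tau_c}$. Identity (12) holds with $\Delta$ replaced by $T-T_c$. Dividing by $2zh$ and applying $\Pi$ gives the exact relation

$$
\sigma\,(G-G_c)=\Pi\Big[\frac{\sigma U}2+\frac D{2h}\big(\delta^2+\varepsilon^3(u'+wu)\big)\Big]-\frac{T(0)}{2h(0)\,z}. \tag{14}
$$

We say that a quantity has an *expansion of order $n$* if it equals a polynomial in $\varepsilon$, with coefficients smooth in $t$, up to $O(\varepsilon^n)$. For $G$ this is meant locally uniformly off $[0,B]$. We show that $G$ has an expansion of order 3, and that order $n$ implies order $n+2$.

**The first step.** As in (13), equation (14) gives $\|\delta\|+\|T-T_c\|\le C(\varepsilon^2+|T(0)|)$. For the parameters $\mathfrak a,p$ at the coupling $\tau$, equations (10) and (11) give

$$
|T(0)|\le C\xi^2,\qquad |T'(0)|\ge C^{-1}(\mathfrak a+p)-C\varepsilon^3 .
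$$

Since $T_c'(0)=0$, it follows that $\xi\le C(\varepsilon^2+\xi^2)$. But $\xi\to0$, so $\xi=O(\varepsilon^2)$. Thus $T(0)=O(\varepsilon^4)$ and $\delta=O(\varepsilon^2)$.

Equation (14) now reads $\sigma(G-G_c)=\frac12\Pi[\sigma U]+O(\varepsilon^3)$, which is an expansion of order 3. Substituting it back into (12) gives $T-T_c=zh\,(1-\Pi)[\sigma U]+O(\varepsilon^3)$. In particular

$$
T'(0)=-h(0)\big\langle(\mathfrak b-y)U(y)\big\rangle+O(\varepsilon^3).
$$

With $\ell=(\kappa M)^{-2/3}$ and $s$ as in (5), this says that

$$
s_M:=M^2\ell^2T'(0)=s+O(\varepsilon). \tag{15}
$$

**The equation at the wall.** Suppose that $G$ has an expansion of order $n\ge3$. By (8) and Cauchy's formula, so does $T$, uniformly near $[0,B]$. Put $X(y)=(D^{\gamma'/2}\phi)(-\ell y)$. Equation (8) becomes

$$
-yX''-\gamma X'+WX=\Lambda X,\qquad \Lambda=M^2\ell\,\tilde T(0),\qquad W(y)=M^2\ell\big(\tilde T(0)-\tilde T(-\ell y)\big). \tag{16}
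$$

Here $\tilde T-T/D$ is $M^{-2}$ times a fixed function analytic near the origin. The first step shows that $\Lambda$ is bounded.

Take $r$ small and put $Y=r/\ell$. We have $M^2\ell^3\kappa^2=1$ and $M^2\ell^2\asymp\varepsilon^{-2}$. Taylor's theorem therefore gives, for complex $|y|\le Y$,

$$
W=y^2+sy+\sum_{k=1}^{n-3}\varepsilon^kW_k(y)+O\big(\varepsilon^{n-2}(1+|y|)^{C_n}\big), \tag{17}
$$

with polynomials $W_k$. It also gives $W\ge y^2/2-C$ on $[0,Y]$.

All roots are positive, so $X$ has no zero on $[0,Y]$. Normalise it to be positive, with unit norm in $L^2([0,Y],y^{\gamma-1}dy)$. Since $u(-r)\to g_c(-r)>0$, we have $X'(Y)<0$. Multiplying (16) by $Xy^{\gamma-1}$ and integrating by parts then gives

$$
\int_0^YWX^2y^{\gamma-1}dy\le\Lambda\le C .
$$

Hence at least half of the squared norm of $X$ lies in a fixed interval. Moreover, $X$ solves the Volterra equation

$$
X(y)=X(0)+\int_0^y\!\!\int_0^1\vartheta^{\gamma-1}\big[(W-\Lambda)X\big](\vartheta y')\,d\vartheta\,dy'. \tag{18}
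$$

So $X/X(0)$ is bounded on fixed intervals, and is at least $1/2$ on a fixed interval $[0,y_0]$. The concentration of the norm gives $X(0)\ge C^{-1}$. Since $\Phi>0$, the inner product satisfies $(X,\Phi)\ge C^{-1}$.

**The eigenvalue.** Apply Rayleigh–Schrödinger perturbation theory to $\mathsf h_s+\sum\varepsilon^kW_k$, starting from the simple eigenvalue $e_\gamma(s)$. At each order one solves $(\mathsf h_s-e_\gamma)(\Phi R)=\Phi f$, where $(\Phi,\Phi f)=0$. A solution is given by

$$
R'(y)=y^{-\gamma}\,\Phi(y)^{-2}\int_y^\infty y'^{\,\gamma-1}\Phi(y')^2f(y')\,dy' .
$$

Since $\Phi'/\Phi\sim-\sqrt y$ at infinity, $R$ is regular at the origin and of polynomial growth whenever $f$ is. Thus every correction decays faster than any power, as does its derivative. The corrections depend smoothly on $t$.

Truncate the series after the term $\varepsilon^{n-3}$, and cut off the approximate eigenfunction smoothly between $Y/2$ and $3Y/4$. This gives a polynomial $\tilde\Lambda$ in $\varepsilon$ and a function $\tilde\Phi$, with $\tilde\Phi\to\Phi$ in $L^2$, such that

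$$
(-y\partial_y^2-\gamma\partial_y+W-\tilde\Lambda)\tilde\Phi=O(\varepsilon^{n-2})\quad\text{in }L^2 .
$$

Pairing with $X$ produces no boundary terms, so $(\Lambda-\tilde\Lambda)(X,\tilde\Phi)=O(\varepsilon^{n-2})$. The inner product is bounded below. Therefore $\Lambda$ has an expansion of order $n-2$, with leading term $e_\gamma(s)$.

**Closing the induction.** Since $\tilde T(0)=\kappa^{2/3}\varepsilon^4\Lambda$, the number $T(0)$ has an expansion of order $n+2$. So does $\delta^2$, because $\delta=O(\varepsilon^2)$, and so do the remaining terms on the right of (14). Hence $G$ has an expansion of order $n+2$, and by induction of every order. Reading off the first terms from (14),

$$
G=G_c+\varepsilon^2tG_2+\varepsilon^3G_3+\varepsilon^4\Big(t^2G_4-\frac{\beta e_\gamma(s)}{z\sigma}\Big)+O(\varepsilon^5),
$$

with $G_2,G_3,G_4$ independent of $t$. Integration against $f$ around $[0,B]$ gives (7).

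Both $W$ and $\Lambda$ now have complete expansions. By (18), so does $X/X(0)$, locally uniformly in the complex plane, with leading term $\Phi/\Phi(0)$. The zeros of $X$ are the points $-x_j/\ell$, so by Hurwitz's theorem all zeros of $\Phi$ are negative. They are simple, because the differential equation is regular away from the origin. There are infinitely many of them, because it is oscillatory as $y\to-\infty$. Expanding about each simple zero gives (6), and Theorem 2 is proved. $\square$

Two consequences will be used below. First, $W=y^2+s_My+O(\varepsilon^2(1+|y|)^3)$. The same comparison, made with $\mathsf h_{s_M}$, therefore gives

$$
M^2\ell\,T(0)=e_\gamma(s_M)+O(\varepsilon^2),\qquad x_j=\ell\big(\zeta_j(s_M)+O(\varepsilon^2)\big). \tag{19}
$$

Second, if a Hamiltonian is affine in $t$, then its ground-state energy is concave in $t$. The derivative lies between the forward and backward difference quotients. Taking the step to be $\varepsilon^n$, with $n$ arbitrary, shows that a complete expansion of the energy may be differentiated once, term by term. This justifies our use of the Hellmann–Feynman theorem.

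## 3. Atomic-molecular Bose–Einstein condensate model

Consider

$$
H=\mu\hat N_c+\Omega(\hat a^\dagger\hat b^\dagger\hat c+\hat c^\dagger\hat a\hat b),\qquad\Omega>0 .
$$

Fix the imbalance $J=N_a-N_b\ge0$, and put $N=N_a+N_b+2N_c=2M+J$. Let $|J\rangle$ be the state containing only $J$ atoms of type $a$. The vector $\prod_j(\hat c^\dagger-\hat a^\dagger\hat b^\dagger/v_j)|J\rangle$ has energy $E=-\Omega\sum_jv_j$ when [1, 17]

$$
\sum_{k\ne j}\frac2{v_j-v_k}+\frac{J+1}{v_j}=v_j+\frac\mu\Omega .
$$

Set $v_j=\sqrt M\,x_j$ and $\alpha=-\mu/(2\Omega\sqrt M)$, which is the parameter of [1] when $J=0$. We obtain case (i) of (1), with $\gamma=J+1$ and $V'=x-2\alpha$.

For positive roots, the Fock components of the Bethe vector are non-zero and alternate in sign with the number of atomic pairs. Conjugating $H$ by these signs makes its off-diagonal entries non-positive. By the Perron–Frobenius theorem, the solution of (1) gives the ground state.

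### 3.1 Root density and critical roots

Here $P=1/2$. For $\alpha\ge1$, condition (9) gives $p=0$ and $[\mathfrak a,\mathfrak b]=[2\alpha-2,2\alpha+2]$. For $\alpha\le1$ it gives

$$
\mathfrak a=0,\qquad p=\tfrac13\big(\sqrt{\alpha^2+3}-2\alpha\big),\qquad\mathfrak b=4(\alpha+p).
$$

The critical coupling is $\alpha=1$, where $\kappa=1$ and $s=2(\alpha-1)M^{2/3}$.

The function $T$ is a polynomial. Expanding (8) at infinity, with $\bar x=M^{-1}\sum_jx_j$, we find

$$
T(0)=2\alpha-\bar x+\frac{(J+1)\alpha}M,\qquad T'(0)=\alpha^2-1-\frac{J+2}{2M}.
$$

By (19), the smallest roots in the critical region are

$$
v_j=M^{-1/6}\Big(\zeta_j(s)-\frac{J+2}2\,\zeta_j'(s)M^{-1/3}+O(M^{-2/3})\Big).
$$

### 3.2 Ground-state energy and number of atoms

The formula for $T(0)$ is equivalent to the exact relation $E=\frac12\mu(N+1)+\Omega M^{3/2}T(0)$. Since $T_\tau(0)=-p^2\mathfrak b$, the Lemma gives

$$
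E=\tfrac12\mu(N+1)-\Omega M^{3/2}p^2\mathfrak b+O\big(\Omega\sqrt{M|\alpha-1|}+\Omega M^{1/6}\big),
$$

uniformly for bounded $\alpha$. This proves the leading-order energy of [1], with an error bound valid across the transition.

For bounded $s$ the energy has a complete expansion, which begins

$$
E=\tfrac12\mu(N+1)+\Omega\Big(M^{1/6}e_{J+1}(s)-\frac{J+2}2M^{-1/6}e'_{J+1}(s)+O(M^{-1/2})\Big).
$$

Differentiating with respect to $\mu$ gives the expected number of unpaired atoms,

$$
\langle\hat N_a+\hat N_b\rangle=2M^{1/3}e'_{J+1}(s)-1-(J+2)\,e''_{J+1}(s)+O(M^{-1/3}).
$$

The imbalance $J$ is absent from the leading energy, as noted in [1]. At the transition it sets the dimension $2J+2$ of the oscillator.

### 3.3 Multi-level extension

Theorem 2 does not require a single collective coordinate. To illustrate this we add finitely many atomic levels, obtaining a model of the type solved in [18]. Level $l\ge1$ contains $Md_l$ pairs of modes, each with zero imbalance. A pair of atoms in this level has energy $\Omega\sqrt M\omega_l$. The numbers $d_l,\omega_l>0$ are fixed.

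With $\hat K_l^+=\sum_i\hat a_{li}^\dagger\hat b_{li}^\dagger$, $\hat K_l^-=(\hat K_l^+)^\dagger$ and $\hat N_l$ the number of atoms in level $l$, the terms added to $H$ are

$$
\Omega\sum_{l\ge1}\Big(\tfrac12\sqrt M\omega_l\hat N_l+\hat c\hat K_l^++\hat c^\dagger\hat K_l^-\Big).
$$

Include the original modes as $l=0$, with $\omega_0=0$, and define

$$
\hat B(v)=\hat c^\dagger-\sum_l\frac{\hat K_l^+}{v+\sqrt M\omega_l},\qquad \hat Z(v)=\sum_l\frac{[\hat K_l^-,\hat K_l^+]}{v+\sqrt M\omega_l}.
$$

Then

$$
[H,\hat B(v)]=-\Omega v\hat B(v)+\hat c^\dagger\big(\mu+\Omega v-\Omega\hat Z(v)\big),\qquad[\hat Z(v),\hat B(v')]=2\,\frac{\hat B(v)-\hat B(v')}{v'-v}.
$$

These relations show that $\prod_j\hat B(\sqrt Mx_j)|J\rangle$ has energy $-\Omega\sqrt M\sum_jx_j$ when (1) holds with $\gamma=J+1$ and

$$
V'(x)=x-2\alpha-\sum_{l\ge1}\frac{d_l}{x+\omega_l}.
$$

This field is convex. The sign argument used above again identifies the ground state of the sector.

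For $\mathfrak a=p=0$, condition (9) reads $\langle V'\rangle=0$ and $\langle yV'(y)\rangle=2$. Writing $r_l=\sqrt{\omega_l(\omega_l+\mathfrak b)}$, we obtain

$$
\frac{\mathfrak b^2}8+\sum_{l\ge1}d_l\Big(\frac{\omega_l+\mathfrak b/2}{r_l}-1\Big)=2,\qquad2\alpha_c=\frac{\mathfrak b}2-\sum_{l\ge1}\frac{d_l}{r_l},\qquad\kappa=\frac{\sqrt{\mathfrak b}}2\Big(1+\sum_{l\ge1}\frac{d_l}{\omega_lr_l}\Big).
$$

The left side of the first equation increases from $0$ to $\infty$ with $\mathfrak b$, so there is exactly one critical coupling. For $\alpha=\alpha_c+tM^{-2/3}$, the smallest roots obey (6) with $s=2\beta t$. Taking $f(x)=x$ in (7) gives

$$
E/\Omega=c_0M^{3/2}+c_1tM^{5/6}+c_2M^{1/2}+\big(c_3t^2+\beta\,e_{J+1}(2\beta t)\big)M^{1/6}+O(M^{-1/6}),
$$

with constants $c_0,\dots,c_3$. At this order the extra levels change only the scale $\beta$ and the terms polynomial in $t$.

## 4. Symmetric two-site Bose–Hubbard model

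Take $N=2M$ particles, with $k<0<\mathcal E$, and

$$
H=\frac k8(\hat N_1-\hat N_2)^2-\frac{\mathcal E}2(\hat a_1^\dagger\hat a_2+\hat a_2^\dagger\hat a_1),\qquad\lambda=-\frac{kN}{2\mathcal E}.
$$

By the Perron–Frobenius theorem the ground state is symmetric under exchange of the sites. Represent $(\hat a_1^\dagger)^{M+n}(\hat a_2^\dagger)^{M-n}|0\rangle$ by $e^{in\vartheta}$, and set $x=1-\cos\vartheta$. Symmetric states become polynomials in $x$ of degree at most $M$, on which

$$
H=\frac k2\big(x(x-2)\partial_x^2+(x-1)\partial_x\big)-\mathcal E\big(x(x-2)\partial_x-M(x-1)\big).
$$

The polynomial $\prod_j(x-x_j)$ is an eigenvector when (1) holds with

$$
L=2,\qquad\gamma=\gamma'=\tfrac12,\qquad V'=-2/\lambda .
$$

Its energy is $E=kN^2/8+\mathcal E\sum_j(1-x_j)$. This is the solution of [19], and the roots used in [1] are $v_j=1-x_j$.

In the monomial basis $H$ is tridiagonal, with positive off-diagonal entries. A polynomial with positive roots has alternating coefficients. The solution of (1) is therefore the ground state. In particular $-1<v_j<1$, a property which was inferred numerically in [1].

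### 4.1 Root density and critical roots

We are in case (ii), with $P=0$. Condition (9) gives

$$
(\mathfrak a,p,q)=\begin{cases}\big(2-2\lambda,\ 0,\ \lambda^{-1}\big),&\lambda\le1,\\[2pt]\big(0,\ \tfrac12(1-\lambda^{-1}),\ \tfrac12(1+\lambda^{-1})\big),&\lambda\ge1.\end{cases}
$$

At the critical coupling $\lambda=1$ we have $\kappa=2^{-1/2}$, $\ell=2N^{-2/3}$ and $s=(1-\lambda)N^{2/3}$. Expanding (8) at infinity gives

$$
T(0)=\frac{2-\bar x}\lambda-\frac12+\frac1{\lambda N},\qquad T'(0)=\frac{1-\lambda}{\lambda^2}-\frac1{\lambda N}.
$$

Hence $s_M=s-N^{-1/3}+O(N^{-2/3})$. By (19), the largest of the roots $v_j$ are

$$
v_j=1-2N^{-2/3}\zeta_j(s)+2N^{-1}\zeta_j'(s)+O(N^{-4/3}).
$$

Here $\pm i\sqrt{\zeta_j(s)}$ are the zeros of the ground state of the one-dimensional oscillator $-\frac14\partial_\varrho^2+\varrho^4+s\varrho^2$.

### 4.2 Ground-state energy and correlation functions

The exact relation for the energy is now $E=\frac12\mathcal E\big(\lambda NT(0)-N-1\big)$. The Lemma gives

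$$
\frac E{\mathcal E}=-\frac{N+1}2-\frac{N}{4\lambda}\max(\lambda-1,0)^2+O\big(\sqrt{|\lambda-1|}+N^{-1/3}\big),
$$

uniformly for $\lambda$ in compact subsets of $(0,\infty)$.

For bounded $s$, write $e=e_{1/2}$. The complete expansion begins

$$
\frac E{\mathcal E}=-\frac{N+1}2+N^{-1/3}e(s)-N^{-2/3}e'(s)+O(N^{-1}).
$$

Differentiating with respect to $k$, and using the homogeneity of $E$ in $(k,\mathcal E)$, we obtain the imbalance fluctuation and the coherence correlator:

$$
\chi=\frac{\langle(\hat N_1-\hat N_2)^2\rangle}{N^2}=\frac{4e'(s)}{N^{2/3}}-\frac{4e''(s)}N+O(N^{-4/3}),
$$

$$
\theta=\frac{\langle\hat a_1^\dagger\hat a_2+\hat a_2^\dagger\hat a_1\rangle}N=1-\frac{2e'(s)}{N^{2/3}}+\frac{1+2e''(s)}N+O(N^{-4/3}).
$$

By symmetry, the one-body density matrix has eigenvalues $(1\pm\theta)/2$. The less occupied orbital therefore contains

$$
N^{1/3}e'(s)-\tfrac12-e''(s)+O(N^{-1/3})
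$$

particles. This describes, at finite size, the onset of fragmentation which appears as a sharp change in [1].

## 5. Conclusion

For Bethe Ansatz equations with a wall and a convex analytic field, we have determined the individual ground-state roots through which a quantum phase transition takes place. They converge to the zeros of the ground state of a quartic oscillator, whose dimension is twice the charge of the wall. The lowest eigenvalue of the same oscillator governs the first non-polynomial term in sums over the roots, and corrections can be computed to any order. Throughout both phases, and at the transition, the continuum density counts the roots with bounded error. For the two models of [1] this yields proofs of the leading-order energies, together with complete critical expansions. The same law holds for a multi-level model with an extensive number of atomic modes.

The proofs rely on real roots, convexity and a fixed wall charge. They do not cover ground states with complex roots, non-convex fields, or a continuum of levels reaching the wall, where different critical laws may occur.
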